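\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\ip}[2]{\langle #1,#2 \rangle}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Uf}{\mathcal U}
\numberwithin{equation}{section}

\begin{document}

\title{Shift-invariant preduals of $\ell_1(\Z)$ as perturbations of $c_0(\Z)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The convolution algebra $\ell_1(\Z)$ is a dual Banach algebra in uncountably
many ways. Indeed, Daws, Haydon, Schlumprecht and White used binary digit sums
to define shift-invariant spaces $F^{(\lambda)}\subseteq\ell_\infty(\Z)$, for
$|\lambda|>1$, and proved that these are isometric preduals of $\ell_1(\Z)$,
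that they induce different weak$^*$-topologies, and that each is isomorphic to
$c_0$. We give a short proof of this theorem by writing down an invertible
operator on $\ell_1(\Z)$ whose adjoint carries $F^{(\lambda)}$ onto $c_0(\Z)$.
The Neumann series and the Hahn--Banach theorem take the place of measures on
$\beta\Z$, the theory of $G$-spaces and the Szlenk index. We also recover the
description of $F^{(\lambda)}$ by ultrafilters.
\end{abstract}

\section{Introduction}

A predual of $\ell_1(\Z)$ need not resemble $c_0(\Z)$: the example of Bourgain
and Delbaen \cite{bd} contains no copy of $c_0$, and on that of Argyros and
Haydon \cite{ah} every operator is a compact perturbation of a scalar. One
might expect more rigidity once the predual has to make convolution separately
weak$^*$-continuous, so that $\ell_1(\Z)$ is a \emph{dual Banach algebra} in
the sense of Runde \cite{runde}. In \cite{daws}, Daws asked whether this
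requirement forces the usual weak$^*$-topology.

In \cite{dhsw}, Daws, Haydon, Schlumprecht and White showed that it does not.
For a complex number $\lambda$ with $|\lambda|>1$, they considered the closed
subspace $F^{(\lambda)}$ of $\ell_\infty(\Z)$ spanned by the translates of
\begin{equation}\label{eq:x0}
x_0(n)=\begin{cases}\lambda^{-b(n)},&n\geq0;\\0,&n<0,\end{cases}
\end{equation}
where $b(n)$ is the sum of the binary digits of $n$. Their theorem is that
$F^{(\lambda)}$ is an isometric predual of $\ell_1(\Z)$, whose members can be
recognised by their limits along ultrafilters; that the resulting
weak$^*$-topologies differ from each other and from the usual one; and that
$F^{(\lambda)}$ is nevertheless isomorphic to $c_0$
\cite[Theorem~3.4, Corollary~3.5, Remark~3.7 and Theorem~3.8]{dhsw}.
Our purpose is to give an elementary proof of all of these assertions.

The argument in \cite{dhsw} has two stages. The dual of $F^{(\lambda)}$ is found
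by partitioning the Stone--\v{C}ech compactification $\beta\Z$, evaluating $x_0$
on each piece, and decomposing measures accordingly. The isomorphism with $c_0$
then comes from Benyamini's theorem that separable $G$-spaces are isomorphic to
$C(K)$ spaces \cite{ben}, a computation of the Szlenk index of $F^{(\lambda)}$,
and the classification results of Bessaga and Pe{\l}czy\'nski \cite{bp} and
Samuel \cite{sam}. Two later theses take a more concrete view. In
\cite[Chapter~5]{tar}, Tarbard showed that one of the spaces of \cite{dhsw} can,
in a suitable sense, be obtained from a Bourgain--Delbaen construction. In
\cite{pie}, Pierzchala took up the problem of making the isomorphism with $c_0$
explicit, and did so for a subspace $F^{(\lambda)}_+$ of $F^{(\lambda)}$.

After fixing terminology in Section~\ref{prelim}, we replace both stages by one
identity, proved in Section~\ref{iso}:
\begin{equation}\label{eq:main}
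F^{(\lambda)}=\big\{x\in\ell_\infty(\Z): x-\lambda^{-1}\,x\circ p\in c_0(\Z)\big\}.
\end{equation}
Here $p:\Z\to\Z$ is a slight modification of the map which deletes the leading
binary digit. The operator $x\mapsto x-\lambda^{-1}x\circ p$ is an adjoint, and
it is invertible because $|\lambda|>1$. So (\ref{eq:main}) shows at the same
time that $F^{(\lambda)}$ is a predual and that it is isomorphic to $c_0$. No
ultrafilters are involved. They appear only in Section~\ref{ultra}, where we
iterate (\ref{eq:main}) to obtain the description of $F^{(\lambda)}$ given in
\cite{dhsw}.

Two ingredients are borrowed. The use of dilates of $x_0$ to norm $\ell_1(\Z)$
is from \cite{dhsw}, although we obtain these dilates more quickly. Describing a
predual through perturbations of the unit vectors of $\ell_1$ is the
Bourgain--Delbaen method as presented in \cite[Section~3]{ah}, and the link
between that method and these spaces is Tarbard's. The new step is the choice
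of $p$, which lets a single operator handle all translates of $x_0$, in both
directions. The second half of \cite{dhsw} develops a separate theory of
semigroup compactifications, leading to other preduals, and we do not treat it
here.

\section{Shift-invariant preduals}\label{prelim}

Scalars are complex. We write $\delta_n$ for the unit vectors of $\ell_1(\Z)$,
and put $\ip{x}{a}=\sum_n x(n)a(n)$ for $x\in\ell_\infty(\Z)$ and
$a\in\ell_1(\Z)$. Each closed subspace $F\subseteq\ell_\infty(\Z)$ determines a
contraction
\begin{equation}
\iota_F:\ell_1(\Z)\to F^*,\qquad \iota_F(a)(x)=\ip{x}{a}.
\end{equation}
Following \cite{dhsw}, we call $F$ a (concrete) \emph{predual} of $\ell_1(\Z)$
when $\iota_F$ is an isomorphism onto $F^*$, and an \emph{isometric predual}
when $\iota_F$ also preserves norms.

Let $\sigma$ denote the shift $(\sigma x)(n)=x(n-1)$ on $\ell_\infty(\Z)$. A
predual $F$ is \emph{shift-invariant} if $\sigma(F)=F$. Convolution by
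$a\in\ell_1(\Z)$ has adjoint $\sum_n a(n)\sigma^{-n}$, and this operator maps
any such $F$ into itself. Thus a shift-invariant predual makes $\ell_1(\Z)$ a
dual Banach algebra.

\section{An explicit isomorphism}\label{iso}

Let $|\lambda|>1$ and put $q=\lambda^{-1}$. With $x_0$ as in (\ref{eq:x0}), let
$F=F^{(\lambda)}$ be the closed linear span of $\{\sigma^sx_0:s\in\Z\}$, so that
$\sigma(F)=F$.

The numbers $2^j-j$, for $j\geq1$, form the strictly increasing sequence
$1,2,5,12,\dots$. Cutting the positive integers at these points, we see that
each $n\geq1$ has a unique representation
\begin{equation}\label{eq:rep}
n=2^j+r,\qquad j\geq1,\quad -j\leq r<2^j-j-1,
\end{equation}
and that $j\to\infty$ as $n\to\infty$. Define $p(n)=r$ for $n\geq1$, and
$p(n)=n$ for $n\leq0$. Let $T$ be the operator on $\ell_1(\Z)$ given by
\begin{equation}
T\delta_n=\delta_n-q\,\delta_{p(n)},\qquad\text{so that}\qquad
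T^*x=x-q\,x\circ p,\quad x\in\ell_\infty(\Z).
\end{equation}
As $\|\id-T\|=|q|<1$, both $T$ and $T^*$ are invertible. We shall show that
$T^*(F)=c_0(\Z)$. One inclusion is a count of binary digits.

\begin{lemma}\label{lem:into}
The operator $T^*$ maps $F$ into $c_0(\Z)$.
\end{lemma}
\begin{proof}
It suffices to consider a translate $x(n)=x_0(n+s)$, where $s\in\Z$. For all
sufficiently negative $n$ we have $(T^*x)(n)=(1-q)x_0(n+s)=0$. Now let
$n=2^j+r$ be as in (\ref{eq:rep}), with $j\geq|s|$, and put $m=r+s$. Then
$-2j\leq m<2^j$ and
\begin{equation}
(T^*x)(n)=x_0(2^j+m)-q\,x_0(m).
\end{equation}
If $m\geq0$, this vanishes, since $b(2^j+m)=b(m)+1$. If $m<0$, then $x_0(m)=0$
and $2^j+m=(2^j-1)-v$, where $0\leq v<2j\leq2^j$. Subtracting $v$ from $2^j-1$
complements its $j$ binary digits, and $b(v)\leq\log_2(v+1)$, so
\begin{equation}
b(2^j+m)=j-b(v)\geq j-\log_2(2j).
\end{equation}
In either case $|(T^*x)(n)|\leq|q|^{j-\log_2(2j)}$, which tends to $0$ as
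$n\to\infty$.
\end{proof}

For the other inclusion we need $F$ to separate the points of $\ell_1(\Z)$, and
it is no harder to show that $F$ is norming. The dilates $u_k$ and the sums
$y_k$ below are those of \cite[Lemmas~3.1 and~3.6]{dhsw}.

\begin{lemma}\label{lem:norming}
For each $a\in\ell_1(\Z)$ we have $\|\iota_F(a)\|=\|a\|_1$.
\end{lemma}
\begin{proof}
For $k\geq0$, define $u_k(2^kn)=x_0(n)$ for $n\in\Z$, and let $u_k$ vanish off
$2^k\Z$. The identities $x_0(2n)=x_0(n)$ and $x_0(2n+1)=q\,x_0(n)$, valid for
all $n\in\Z$, say that
\begin{equation}
u_k=\big(\id+q\,\sigma^{2^k}\big)u_{k+1}.
\end{equation}
Hence $u_{k+1}=\sum_{i\geq0}(-q)^i\sigma^{i2^k}u_k$. Since $u_0=x_0$, induction
shows that every $u_k$ lies in $F$.

Choose scalars $c_n$ of modulus one with $c_na(n)=|a(n)|$, and for $k\geq1$ set
\begin{equation}
y_k=\sum_{|n|<2^{k-1}}c_n\,\sigma^nu_k\in F.
\end{equation}
The summands are supported on different cosets of $2^k\Z$, so
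$\|y_k\|_\infty\leq1$ and $y_k(n)=c_n$ for $|n|<2^{k-1}$. Therefore
$\ip{y_k}{a}\to\|a\|_1$. As $\iota_F$ is a contraction, the result follows.
\end{proof}

The Hahn--Banach theorem now gives the main result.

\begin{theorem}\label{thm:main}
The operator $T^*$ restricts to an isomorphism of $F^{(\lambda)}$ onto
$c_0(\Z)$, and $F^{(\lambda)}$ is an isometric shift-invariant predual of
$\ell_1(\Z)$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:into} and the invertibility of $T^*$, the space $T^*(F)$ is a
closed subspace of $c_0(\Z)$. If $a\in\ell_1(\Z)=c_0(\Z)^*$ annihilates it, then
$\iota_F(Ta)=0$. Lemma~\ref{lem:norming} gives $Ta=0$, and so $a=0$. Thus
$T^*(F)=c_0(\Z)$, and the restriction $D:F\to c_0(\Z)$ of $T^*$ is an
isomorphism. Its adjoint is $D^*=\iota_FT$, so $\iota_F=D^*T^{-1}$ is an
isomorphism onto $F^*$. It is isometric by Lemma~\ref{lem:norming}.
\end{proof}

As $T^*$ is injective on $\ell_\infty(\Z)$, we have also proved (\ref{eq:main}).

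\begin{corollary}
The spaces $F^{(\lambda)}$, for $|\lambda|>1$, together with $c_0(\Z)$, induce
pairwise different weak$^*$-topologies on $\ell_1(\Z)$, and $\ell_1(\Z)$ is a
dual Banach algebra in each of them.
\end{corollary}
\begin{proof}
For $j\geq2$ we have $p(2^j)=0$, so $x(2^j)\to q\,x(0)$ for every $x\in F$, by
Lemma~\ref{lem:into}. Thus the sequence $(\delta_{2^j})$ has weak$^*$-limit
$\lambda^{-1}\delta_0$ with respect to $F^{(\lambda)}$, while its limit with
respect to $c_0(\Z)$ is $0$. These topologies are Hausdorff, so they are all
different. The last assertion was noted in Section~\ref{prelim}.
\end{proof}

\begin{remark}\label{rem:bm}
The inverse of $D$ is $y\mapsto\sum_{i\geq0}\lambda^{-i}\,y\circ p^i$, where
$p^i$ is the $i$th iterate of $p$. Hence the Banach--Mazur distance from
$F^{(\lambda)}$ to $c_0$ is at most $(|\lambda|+1)/(|\lambda|-1)$.
\end{remark}

\begin{remark}
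Had we cut the positive integers at the powers of two, $p$ would simply delete
the leading binary digit, and Lemma~\ref{lem:into} would fail: for
$x=\sigma^{-1}x_0$ we have $x(2^{j+1}-1)-q\,x(2^j-1)=q-q^2$ for all $j$. The cut
at $2^j-j$ is far enough from $2^j$ to absorb any fixed shift, but close enough
that almost all binary digits of the integers in between are ones.
\end{remark}

\section{Preduals and ultrafilters}\label{ultra}

It remains to translate (\ref{eq:main}) into the form in which $F^{(\lambda)}$
is described in \cite[Theorem~3.4]{dhsw}. Let $\beta\Z$ be the set of
ultrafilters on $\Z$, identify the principal ones with the points of $\Z$, and
put $\Z^*=\beta\Z\setminus\Z$. Write $x(\Uf)$ for the limit of
$x\in\ell_\infty(\Z)$ along $\Uf$. We extend $p$ to $\beta\Z$ by
$p(\Uf)=\{A\subseteq\Z:p^{-1}(A)\in\Uf\}$, so that
$(x\circ p)(\Uf)=x(p(\Uf))$. A bounded sequence lies in $c_0(\Z)$ exactly when
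it vanishes on $\Z^*$. So (\ref{eq:main}) says that $x\in F^{(\lambda)}$ if and
only if
\begin{equation}\label{eq:step}
x(\Uf)=q\,x(p(\Uf)),\qquad\Uf\in\Z^*.
\end{equation}

For $t\in\Z$, $k\geq0$ and $m\geq1$, set
\begin{equation}
A^{(k)}_{t,m}=\{t+2^{n_1}+\cdots+2^{n_k}:m<n_1<\cdots<n_k\},
\end{equation}
with $A^{(0)}_{t,m}=\{t\}$. Let $X^{(k)}_t$ consist of the ultrafilters which
contain $A^{(k)}_{t,m}$ for every $m$. Then $X^{(0)}_t=\{t\}$, while
$X^{(k)}_t\subseteq\Z^*$ for $k\geq1$. Let $X^{(\infty)}\subseteq\Z^*$ consist
of the ultrafilters lying in none of the sets $X^{(k)}_t$. Apart from allowing
$k=0$, these are the definitions of \cite{dhsw}.

\begin{lemma}\label{lem:lower}
Let $\Uf\in\Z^*$, $t\in\Z$ and $k\geq1$. Then $\Uf\in X^{(k)}_t$ if and only if
$p(\Uf)\in X^{(k-1)}_t$.
\end{lemma}
\begin{proof}
As $\Uf$ is non-principal, it suffices to fix $m$ and show that the conditions
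$n\in A^{(k)}_{t,m}$ and $p(n)\in A^{(k-1)}_{t,m}$ are equivalent for all but
finitely many $n$. Both fail when $n<\min(t,0)$, so we need only consider large
positive $n$.

Suppose that $n=t+2^{n_1}+\cdots+2^{n_k}$ with $m<n_1<\cdots<n_k$, and put
$j=n_k$. Then $r=n-2^j$ lies in $A^{(k-1)}_{t,m}$, and
$t\leq r\leq t+2^j-2^{j-k+1}$. When $n$ is large so is $j$, and these bounds
give $-j\leq r<2^j-j-1$. Hence $p(n)=r$.

Conversely, let $n=2^j+r$ be as in (\ref{eq:rep}), with $j>\max(m,|t|)$, and
suppose that $r\in A^{(k-1)}_{t,m}$. Since $r-t<2^j$, the $k-1$ powers of two
which make up $r-t$ are all smaller than $2^j$. Hence $n\in A^{(k)}_{t,m}$.
\end{proof}

Thus $p$ maps $X^{(k)}_t$ into $X^{(k-1)}_t$ for $k\geq1$, and maps
$X^{(\infty)}$ into itself. In particular, the orbit of a point of $X^{(k)}_t$
first meets $\Z$ after $k$ steps, at the point $t$, so these sets are pairwise
disjoint.

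\begin{theorem}
A sequence $x\in\ell_\infty(\Z)$ belongs to $F^{(\lambda)}$ if and only if
\begin{equation}\label{eq:ultra}
x(\Uf)=\begin{cases}\lambda^{-k}x(t),&\Uf\in X^{(k)}_t,\ k\geq1,\ t\in\Z;\\
0,&\Uf\in X^{(\infty)}.\end{cases}
\end{equation}
\end{theorem}
\begin{proof}
Let $x\in F^{(\lambda)}$. For $\Uf\in X^{(k)}_t$, applying (\ref{eq:step}) $k$
times gives $x(\Uf)=q^kx(t)$. For $\Uf\in X^{(\infty)}$ we may apply it any
number of times, so $|x(\Uf)|\leq|q|^i\|x\|_\infty$ for all $i$, and $x(\Uf)=0$.

Conversely, suppose that (\ref{eq:ultra}) holds. Then both sides of
(\ref{eq:step}) equal $q^kx(t)$ on $X^{(k)}_t$, for $k\geq1$, and both vanish on
$X^{(\infty)}$. These sets cover $\Z^*$, so $x\in F^{(\lambda)}$.
\end{proof}

\section{Questions}

The proof suggests two questions which we have not settled.

\begin{enumerate}
\item For every map $p:\Z\to\Z$ and every $|\lambda|>1$, the right-hand side of
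(\ref{eq:main}) is a predual of $\ell_1(\Z)$. For which $p$ is it
shift-invariant?
\item Is the bound on the Banach--Mazur distance in Remark~\ref{rem:bm} sharp?
\end{enumerate}

\end{document}
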